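# The Paley–Wiener theorem for distributions on reductive symmetric spaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a reductive symmetric space $X=G/H$, van den Ban and Schlichtkrull determined the Fourier image of the $K$-finite distributions with compact support. We give a short derivation of their theorem from its counterpart for smooth functions. One estimate, obtained from a parametrix for the Laplacian, yields injectivity, surjectivity and continuity of the inverse.

## 1. Introduction

On $\mathbb R^n$, the Paley–Wiener theorem for distributions follows from the one for smooth functions by regularization. The regularized functions converge because the inverse Fourier transform is an explicit integral, which also makes sense for functions of polynomial growth. For Riemannian symmetric spaces the distributional theorem is due to Eguchi, Hashizume and Okamoto [9]; see also Dadok [8].

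For a general reductive symmetric space, van den Ban and Schlichtkrull proved the smooth theorem in [5] and deduced the distributional one in [6]. Their deduction also uses an explicit inverse, which in this setting is complicated. It is the inversion formula of [3], a sum over parabolic subgroups of wave packets of generalized Eisenstein integrals. These integrals are defined by residues, and each wave packet has to be extended to distributions. Injectivity is proved separately, from the most continuous part of the Plancherel decomposition [2]. Olbrich and Palmirotta [12] later treated vector bundles over $G/K$ by the technique of [6] together with a Plancherel theorem.

The aim of this paper is to show that the deduction needs no formula for the inverse. We prove the main theorem of [6] in full generality (Theorem 3.2), and also its topological refinement (Theorem 9.1). From harmonic analysis on $X$ we take three facts, stated in Section 3: the smooth theorem, a growth estimate for the Eisenstein integrals, and the action of the Laplacian $\Delta$ on Fourier transforms. All three are inputs to [6] as well, and no result proved in [6] is used. We do not reprove the smooth theorem, nor the explicit inversion formula for distributions in [6], Cor. 13.2.

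The idea is as follows. Since the inverse transform in the smooth theorem is continuous, $\sup\|f\|$ is bounded by a seminorm of $\mathcal Ff$ that involves only a fixed order of decay. A parametrix lets us write $f=\sum_{j\le r}\Delta^jf_j$, where $\mathcal Ff_j$ gains $2r$ orders of decay over $\mathcal Ff$. Moving $\Delta^j$ onto a test function, we bound a distribution norm of $f$ by a seminorm of $\mathcal Ff$ that allows any prescribed polynomial growth. This is Proposition 6.1, and the theorem follows from it by passing to limits.

Several ingredients are borrowed. Regularization by multipliers is taken from [6], Section 13. The argument for Lemma 5.1 is Arthur's ([1], p. 87), as adapted in [6], Prop. 12.1. The use of a parametrix to reduce distributions to continuous functions goes back to Schwartz [15], and functions of the Laplacian defined by cosine transforms are familiar from Cheeger, Gromov and Taylor [7]. What is added here is Proposition 6.1 and its use in place of both inversion theorems.

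## 2. Notation

The setting is that of [5] and [6]. Thus $G$ is a real reductive group of Harish-Chandra's class, $H$ is open in the fixed point group of an involution $\sigma$, and $K$ is a $\sigma$-stable maximal compact subgroup. Write $\mathfrak g=\mathfrak k+\mathfrak p=\mathfrak h+\mathfrak q$ for the corresponding decompositions. Let $\mathfrak a=\mathfrak a_{\mathrm q}$ be maximal abelian in $\mathfrak p\cap\mathfrak q$, with root system $\Sigma$ and positive system $\Sigma^+$. Norms are derived from the usual invariant form $B$ on $\mathfrak g$. On $\mathfrak a^*_{\mathbb C}$ the form $\langle\cdot,\cdot\rangle$ is bilinear, and $|\lambda|^2=|\operatorname{Re}\lambda|^2+|\operatorname{Im}\lambda|^2$.

For $M>0$ put $X_M=K\exp\{Z\in\mathfrak a:|Z|\le M\}H$. Under the diffeomorphism $X\simeq K\times_{K\cap H}(\mathfrak p\cap\mathfrak q)$ (see [14], Prop. 7.1.2), this is the bundle of closed balls of radius $M$. Hence $X_M$ is a compact manifold with smooth boundary, it lies in the interior of $X_{M+t}$ for $t>0$, and $\bigcap_{t>0}X_{M+t}=X_M$.

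Fix a finite dimensional unitary representation $(\tau,V_\tau)$ of $K$. A $V_\tau$-valued function or distribution is *$\tau$-spherical* if $f(kx)=\tau(k)f(x)$ for $k\in K$. The smooth ones supported in $X_M$ form the space $C^\infty_M(X:\tau)$, and the distributions supported in $X_M$ form $C^{-\infty}_M(X:\tau)$. Their unions over $M$ are $C_c^{\infty}(X:\tau)$ and $C_c^{-\infty}(X:\tau)$.

Distributions are paired with $V_\tau^*$-valued test functions through the invariant measure: $(f,\phi)=\int_X\phi f\,dx$. Let $L$ be the left regular representation, and let $Z^\alpha\in U(\mathfrak g)$ be the monomials in a basis of $\mathfrak g$. Put
$$|\phi|_k=\max_{|\alpha|\le k}\,\sup_X\|L_{Z^\alpha}\phi\|,\qquad \|f\|_{-k}=\sup\{|(f,\phi)|:\phi\in C_c^\infty(X)\otimes V_\tau^*,\ |\phi|_k\le1\}.$$
If the supremum in $|\phi|_k$ is taken only over $X_M$, we write $|\phi|_{k,M}$. The distributions with $\|f\|_{-k}<\infty$ form a Banach space, being the dual of a normed space. Every distribution with compact support lies in one of these spaces.

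Let $E^*(\lambda:x)\in\operatorname{Hom}(V_\tau,{}^\circ\mathcal C)$ be the dual normalized Eisenstein integral, where ${}^\circ\mathcal C$ is a finite dimensional Hilbert space ([5], Section 2). The Fourier transform of a compactly supported $V_\tau$-valued distribution is
$$\mathcal Ff(\lambda)=\int_XE^*(\lambda:x)f(x)\,dx .$$

The singularities of $E^*$ lie on a locally finite family $\mathcal H$ of hyperplanes $Y=\{\langle\lambda,\alpha_Y\rangle=s_Y\}$, with $\alpha_Y\in\Sigma$ and $s_Y\in\mathbb R$. Let $d(Y)$ be the order of the singularity along $Y$. For a set $\omega$ that meets only finitely many $Y$, put
$$\pi_\omega(\lambda)=\prod_{Y\cap\omega\ne\emptyset}(\langle\lambda,\alpha_Y\rangle-s_Y)^{d(Y)}.$$
Let $\mathcal M$ consist of the meromorphic $\varphi:\mathfrak a^*_{\mathbb C}\to{}^\circ\mathcal C$ for which $\pi_\omega\varphi$ is holomorphic on $\omega$ whenever $\omega$ is bounded and open. The map $E^*$ has the same property as a function with values in $C^\infty(X)\otimes\operatorname{Hom}(V_\tau,{}^\circ\mathcal C)$. Therefore $\mathcal Ff\in\mathcal M$.

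We need two elementary properties of the Laurent functionals of [4], Section 10. First, such a functional $\mathcal L$ has finite support, and it acts on $\mathcal M$ by
$$\mathcal L\varphi=\sum_{a\in\operatorname{supp}\mathcal L}u_a(\pi_{\{a\}}\varphi)(a),\tag{2.1}$$
where the $u_a$ are constant coefficient differential operators with coefficients in ${}^\circ\mathcal C^*$. Second, if $P$ is an entire $\operatorname{End}({}^\circ\mathcal C)$-valued function, then $\varphi\mapsto\mathcal L(P\varphi)$ is a Laurent functional supported in $\operatorname{supp}\mathcal L$. This follows from the Leibniz rule; see [4], p. 674.

Let $\mathrm{AC}_{\mathbb R}$ be the set of Laurent functionals that are supported in $\mathfrak a^*$ and annihilate $E^*(\,\cdot:x)v$ for all $x\in X$ and $v\in V_\tau$. These are the real Arthur–Campoli functionals. In this definition one may equivalently require that $\mathcal L\mathcal Ff=0$ for all $f\in C_c^\infty(X:\tau)$ ([5], Lemma 3.8). We write $\mathcal M_{\mathrm{AC}}$ for the subspace of $\mathcal M$ annihilated by $\mathrm{AC}_{\mathbb R}$.

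## 3. The Paley–Wiener spaces. Main theorem

Call $\omega\subset\mathfrak a^*$ *admissible* if it is compact or equals the closed negative chamber. In either case only finitely many hyperplanes of $\mathcal H$ meet $\omega+i\mathfrak a^*$, and the others stay at a distance from it which is bounded below by a positive number ([5], Section 2). For $\varphi\in\mathcal M$, $n\in\mathbb Z$ and $M\ge0$ put
$$N^M_{\omega,n}(\varphi)=\sup_{\lambda\in\omega+i\mathfrak a^*}(1+|\lambda|)^{-n}e^{-M|\operatorname{Re}\lambda|}\,\|\pi_\omega(\lambda)\varphi(\lambda)\|.$$
This quantity decreases as $n$ increases. For compact $\omega$ it is equivalent to $N_{\omega,n}:=N^0_{\omega,n}$.

**Definition 3.1.** Let $M>0$ and $\varphi\in\mathcal M_{\mathrm{AC}}$.

(i) $\varphi\in\mathrm{PW}_M$ if $N^M_{\omega,n}(\varphi)<\infty$ for every admissible $\omega$ and every $n$.

(ii) $\varphi\in\mathrm{PW}^*_M$ if for every admissible $\omega$ there is an $n$ with $N^M_{\omega,n}(\varphi)<\infty$.

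These are the spaces $\mathrm{PW}_M(X:\tau)$ and $\mathrm{PW}^*_M(X:\tau)$ of [6], Definitions 4.3 and 4.5. The compact sets give the conditions on tubes, and the negative chamber gives the condition of exponential type.

**Theorem 3.2** ([6], Thm. 4.6). *For every $M>0$, the map $\mathcal F:C_M^{-\infty}(X:\tau)\to\mathrm{PW}^*_M$ is a linear bijection. Consequently $\mathcal F$ is a linear bijection from $C_c^{-\infty}(X:\tau)$ to $\bigcup_M\mathrm{PW}^*_M$.*

The proof occupies Sections 4–8. It is based on the following three facts.

**(A)** ([5], Thm. 3.6.) *For each $M>0$, $\mathcal F$ is a topological isomorphism of $C^\infty_M(X:\tau)$ onto $\mathrm{PW}_M$. Here $\mathrm{PW}_M$ is topologized by the seminorms $N_{\omega,n}$ with $\omega$ compact and $n\in\mathbb Z$.*

**(B)** ([3], Lemma 4.3.) *For each $R\in\mathbb R$ there is a polynomial $p\neq0$ with the following property. Given $k\in\mathbb N$ and $M>0$, there are $n$ and $C$ such that*
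$$|p(\lambda)E^*(\lambda:\cdot\,)|_{k,M}\le C(1+|\lambda|)^ne^{M|\operatorname{Re}\lambda|}$$
*whenever $\operatorname{Re}\langle\lambda,\alpha\rangle<R$ for all $\alpha\in\Sigma^+$.*

**(C)** ([2], eq. (5.14) and Lemma 6.2.) *There is an invariant differential operator $\Delta$ on $X$ such that*
$$\mathcal F(\Delta f)(\lambda)=A(\lambda)\mathcal Ff(\lambda)\qquad(f\in C_c^\infty(X:\tau)).$$
*Here $A(\lambda)\in\operatorname{End}({}^\circ\mathcal C)$ is diagonal in a fixed orthonormal basis, and each diagonal entry has the form $\langle\lambda,\lambda\rangle+c$ with $c$ constant.*

To obtain (C), let $\mathfrak b\supset\mathfrak a$ be a Cartan subspace of $\mathfrak q$, with Harish-Chandra isomorphism $\gamma$. The cited results say that an invariant operator $D$ acts on Fourier transforms diagonally, with entries $\gamma(D,\lambda+\Lambda)$. The parameter $\Lambda$ runs through a finite subset of $i(\mathfrak b\cap\mathfrak k)^*$. We take $\gamma(\Delta,\xi)=B(\xi,\xi)$, so that $\Delta$ is the Laplace–Beltrami operator plus a constant.

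## 4. Fourier transforms belong to $\mathrm{PW}^*_M$

**Proposition 4.1.** *Let $M>0$, let $k\in\mathbb N$, and let $\omega$ be admissible. There are $n\in\mathbb N$ and $C>0$ such that*
$$N^M_{\omega,n}(\mathcal Ff)\le C\|f\|_{-k}$$
*for all $V_\tau$-valued distributions $f$ supported in $X_M$. Moreover, $\mathcal Ff\in\mathrm{PW}^*_M$ for all such $f$.*

**Proof.** Since $X_M$ has smooth boundary, Seeley's extension theorem [16] applies. It gives, for each smooth $\phi$, a compactly supported smooth $\tilde\phi$ that equals $\phi$ on $X_M$ and satisfies $|\tilde\phi|_k\le C|\phi|_{k,M}$. All derivatives of $\phi-\tilde\phi$ vanish on $\operatorname{supp}f$, so $(f,\phi-\tilde\phi)=0$ by [10], Thm. 2.3.3. Thus
$$|(f,\phi)|\le C\|f\|_{-k}\,|\phi|_{k,M}.\tag{4.1}$$
(The regularity of $X_M$ is needed here. For an arbitrary compact set such an estimate can fail; cf. [11], Remark 6.2.)

Choose $0<\delta\le1$, independent of $f$, such that $F=\pi_\omega\mathcal Ff$ is holomorphic on the $\delta$-neighborhood $U$ of $\omega+i\mathfrak a^*$. Apply (B) with $R$ so large that its region contains $U$. By (4.1), there is an $n$ such that
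$$\|p(\lambda)F(\lambda)\|\le C\|f\|_{-k}(1+|\lambda|)^ne^{M|\operatorname{Re}\lambda|}\qquad(\lambda\in U).\tag{4.2}$$

We remove $p$ by the classical division argument (cf. [10], Section 7.3). Let $p_0$ be the homogeneous part of $p$ of highest degree, and fix $v\in\mathfrak a^*$ with $|v|<\delta$ and $p_0(v)\ne0$. For $\lambda\in\omega+i\mathfrak a^*$, factor $p(\lambda+zv)=p_0(v)\prod_j(z-z_j)$. On the unit circle $|z-z_j|=|1-\bar z_jz|$. The maximum principle, applied to $z\mapsto\prod_j(1-\bar z_jz)F(\lambda+zv)$, therefore gives
$$|p_0(v)|\,\|F(\lambda)\|\le\max_{|z|=1}\|(pF)(\lambda+zv)\|.$$
Together with (4.2), this is the asserted estimate.

Finally, let $\mathcal L\in\mathrm{AC}_{\mathbb R}$. The derivatives in (2.1) commute with the continuous linear form $f$ on $C^\infty(X)\otimes V_\tau^*$. Hence $\mathcal L\mathcal Ff=(f,\mathcal LE^*)=0$. $\square$

## 5. A parametrix for the Laplacian

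By an *entire function of $A$* we mean a map $\lambda\mapsto h(A(\lambda))$, with $h$ entire on $\mathbb C$. These maps commute with each other and act on $\mathcal M$ by multiplication.

**Lemma 5.1.** *Entire functions of $A$ preserve $\mathcal M_{\mathrm{AC}}$.*

**Proof.** Let $h(z)=\sum a_jz^j$ and $\mathcal L\in\mathrm{AC}_{\mathbb R}$. Then $\mathcal L'\varphi=\mathcal L(h(A)\varphi)$ defines a Laurent functional with real support. The series $\sum a_jA(\lambda)^j$ converges locally uniformly. So (2.1) and (C) give
$$\mathcal L'\mathcal Ff=\sum_ja_j\,\mathcal L\mathcal F(\Delta^jf)=0\qquad(f\in C_c^\infty(X:\tau)).$$
Hence $\mathcal L'\in\mathrm{AC}_{\mathbb R}$, and $\mathcal L(h(A)\varphi)=0$ for all $\varphi\in\mathcal M_{\mathrm{AC}}$. $\square$

**Lemma 5.2.** *For $0<t\le1$ there are entire functions $S_t$ and $Q_t$ of $A$ such that*
$$I=S_t+AQ_t,$$
*and such that the following hold for all $\lambda\in\mathfrak a^*_{\mathbb C}$:*

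(a) $\|S_t(\lambda)\|\le C_{t,k}(1+|\lambda|)^{-k}e^{t|\operatorname{Re}\lambda|}$ *for every $k\in\mathbb N$;*

(b) $\|Q_t(\lambda)\|\le C_t(1+|\lambda|)^{-2}e^{t|\operatorname{Re}\lambda|}$*;*

(c) $\|I-S_t(\lambda)\|\le Ct^2(1+|\lambda|)^2e^{|\operatorname{Re}\lambda|}$*, with $C$ independent of $t$.*

**Proof.** Fix an even function $\beta\in C_c^\infty(\mathbb R)$ with integral $1$ and support in $[-\frac12,\frac12]$. The formulas
$$h(w^2)=\int\beta(s)e^{sw}\,ds,\qquad h_1(z)=\frac{1-h(z)}z$$
define entire functions $h$ and $h_1$. Integration by parts gives the first of the following bounds, and the second follows from it:
$$|h(w^2)|\le C_k(1+|w|)^{-k}e^{|\operatorname{Re}w|/2},\qquad|h_1(w^2)|\le C(1+|w|)^{-2}e^{|\operatorname{Re}w|/2}.\tag{5.1}$$
Put $S_t=h(t^2A)$ and $Q_t=t^2h_1(t^2A)$. Then $I=S_t+AQ_t$.

Write a diagonal entry of $A(\lambda)$ as $w^2=\langle\lambda,\lambda\rangle+c$. We have
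$$2(\operatorname{Re}w)^2=|w^2|+\operatorname{Re}(w^2)\le2|\operatorname{Re}\lambda|^2+2|c|,\qquad|\operatorname{Im}\lambda|^2\le|\operatorname{Re}\lambda|^2+|w|^2+|c|.$$
It follows that
$$|\operatorname{Re}w|\le|\operatorname{Re}\lambda|+C,\qquad1+|\lambda|\le C(1+|w|)(1+|\operatorname{Re}\lambda|).$$
Now apply (5.1) at $tw$. This gives (a) and (b), because any power of $1+|\operatorname{Re}\lambda|$ is bounded by a multiple of $e^{t|\operatorname{Re}\lambda|/2}$. It also gives $\|Q_t(\lambda)\|\le Ct^2e^{|\operatorname{Re}\lambda|}$ with $C$ independent of $t$. Since $I-S_t=AQ_t$, we obtain (c). $\square$

## 6. The basic estimate

**Proposition 6.1.** *Let $M>0$. There is a finite collection $\Omega$ of compact subsets of $\mathfrak a^*$ such that the seminorms $\nu_n=\max_{\omega\in\Omega}N_{\omega,n}$ have the following property. For every $n\in\mathbb N$ there are $k\in\mathbb N$ and $C>0$ with*
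$$\|f\|_{-k}\le C\,\nu_n(\mathcal Ff)\qquad\text{for all }f\in C^\infty_M(X:\tau).$$

**Proof.** By (A), the inverse transform is continuous on $\mathrm{PW}_{M+1}$. Hence there are $\Omega$, $m\in\mathbb N$ and $C$ such that
$$\sup_X\|u\|\le C\,\nu_{-m}(\mathcal Fu)\qquad(u\in C^\infty_{M+1}(X:\tau)).\tag{6.1}$$

Given $n$, choose an integer $r\ge1$ with $2r\ge m+n$, and put $S=S_{1/r}$ and $Q=Q_{1/r}$. Iterating the identity $I=S+AQ$ gives
$$I=\sum_{j=0}^rA^jP_j,\qquad\text{where }P_j=Q^jS\text{ for }j<r,\quad P_r=Q^r.\tag{6.2}$$
Each $P_j$ is a product of at most $r$ factors, and it either contains $S$ or equals $Q^r$. So Lemma 5.2 (a) and (b) give
$$\|P_j(\lambda)\|\le C(1+|\lambda|)^{-2r}e^{|\operatorname{Re}\lambda|}.\tag{6.3}$$

Let $f\in C_M^\infty(X:\tau)$. By (6.3) and Lemma 5.1, $P_j\mathcal Ff\in\mathrm{PW}_{M+1}$. By (A), $P_j\mathcal Ff=\mathcal Ff_j$ for some $f_j\in C^\infty_{M+1}(X:\tau)$. From (6.2), (C) and the injectivity in (A) we obtain
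$$f=\sum_{j=0}^r\Delta^jf_j.$$
Since $\operatorname{Re}\lambda$ is bounded on the tubes that define $\nu_n$, the estimates (6.1) and (6.3) give
$$\sup_X\|f_j\|\le C\nu_{-m}(P_j\mathcal Ff)\le C'\nu_{2r-m}(\mathcal Ff)\le C'\nu_n(\mathcal Ff).$$
Let $\Delta'$ be the transpose of $\Delta$. It has order two, so for every test function $\phi$,
$$|(f,\phi)|\le\sum_{j=0}^r\sup_X\|f_j\|\int_{X_{M+1}}\|(\Delta')^j\phi\|\,dx\le C''\nu_n(\mathcal Ff)\,|\phi|_{2r}.$$
This proves the assertion with $k=2r$. $\square$

For the rest of the paper we fix $M>0$, and $\nu_n$ denotes the seminorms given by Proposition 6.1 for $M+1$.

## 7. The Fourier transform is one-to-one

Let $f\in C^{-\infty}_M(X:\tau)$ satisfy $\mathcal Ff=0$, and choose $l$ with $\|f\|_{-l}<\infty$. Let $\chi_j\in C_c^\infty(G)$ be nonnegative functions of integral $1$, invariant under conjugation by $K$, with supports shrinking to $e$. For large $j$, the function $f_j=L(\chi_j)f$ belongs to $C^\infty_{M+1}(X:\tau)$.

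For $Z\in\mathfrak g$ with $|Z|\le1$, integrating the derivative of $s\mapsto L_{\exp sZ}\phi$ gives
$$|L_{\exp Z}\phi-\phi|_l\le C|Z|\,|\phi|_{l+1}.$$
Since $(f_j-f,\phi)=\int_G\chi_j(g)\,(f,L_{g^{-1}}\phi-\phi)\,dg$, it follows that $\|f_j-f\|_{-l-1}\to0$.

Apply Proposition 4.1, with $M+1$ in place of $M$, to the finitely many $\omega\in\Omega$. It gives an $n$ such that
$$\nu_n(\mathcal Ff_j)=\nu_n(\mathcal F(f_j-f))\to0.$$
By Proposition 6.1, $\|f_j\|_{-k}\to0$ for some $k$. Thus $f_j$ tends weakly both to $f$ and to $0$, and so $f=0$.

## 8. The Fourier transform is onto

Let $\varphi\in\mathrm{PW}^*_M$ and $0<t\le1$. By Lemmas 5.1 and 5.2 (a), $S_t\varphi\in\mathrm{PW}_{M+t}$. By (A), there is a function $f_t\in C^\infty_{M+t}(X:\tau)$ with $\mathcal Ff_t=S_t\varphi$.

Choose $n\in\mathbb N$ with $\nu_n(\varphi)<\infty$. Lemma 5.2 (c) gives
$$\nu_{n+2}(\varphi-S_t\varphi)\le Ct^2\nu_n(\varphi).\tag{8.1}$$
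Applying Proposition 6.1 to $f_s-f_t$, we find $k$ and $C'$ such that
$$\|f_s-f_t\|_{-k}\le C'(s^2+t^2)\qquad(0<s,t\le1).$$
Hence, as $t\to0$, the functions $f_t$ converge in $\|\cdot\|_{-k}$ to a distribution $f$. It is $\tau$-spherical, and it is supported in $\bigcap_tX_{M+t}=X_M$.

All the supports lie in the compact set $X_{M+1}$, so we may pair the limit with $E^*(\lambda:\cdot\,)$. For $\lambda$ outside the hyperplanes of $\mathcal H$, this gives
$$\mathcal Ff(\lambda)=\lim_{t\to0}S_t(\lambda)\varphi(\lambda)=\varphi(\lambda).$$
Together with Sections 4 and 7, this completes the proof of Theorem 3.2. $\square$

## 9. The topological version

We use the topologies of [6], Section 14. The strong dual topologies of $C^{-\infty}(X)\otimes V_\tau$ and $C_c^{-\infty}(X)\otimes V_\tau$ induce the same topology on $C_M^{-\infty}(X:\tau)$, as multiplication by a cutoff function shows.

Let $\mathbf n$ be a map from the compact subsets of $\mathfrak a^*$ to $\mathbb N$. Let $\mathcal P^*_{\mathbf n}$ be the subspace of $\mathcal M$ on which all the seminorms $N_{\omega,\mathbf n(\omega)}$ are finite, with the topology they define. Let $\mathcal P^*$ be the locally convex inductive limit of these spaces. We regard $\mathrm{PW}^*_M$ as a topological subspace of $\mathcal P^*$.

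**Theorem 9.1** ([6], Thm. 14.1). *The bijection $\mathcal F:C_M^{-\infty}(X:\tau)\to\mathrm{PW}^*_M$ is a homeomorphism.*

**Proof.** For the continuity of $\mathcal F$ we argue as in [6]. A bounded subset of $C_c^{-\infty}(X)\otimes V_\tau$ is equicontinuous. It is therefore supported in some $X_R$ and bounded in some norm $\|\cdot\|_{-k}$. By Proposition 4.1, its image is bounded in some $\mathcal P^*_{\mathbf n}$. This suffices, because $C_c^{-\infty}(X)$ is bornological ([13], p. 154).

For the inverse, let $\mathcal B$ be a bounded set of test functions, and put $p_{\mathcal B}(f)=\sup_{\phi\in\mathcal B}|(f,\phi)|$. This seminorm is dominated by a multiple of each $\|\cdot\|_{-k}$. So Proposition 6.1 gives constants $C_j$ with
$$p_{\mathcal B}(u)\le C_j\,\nu_j(\mathcal Fu)\qquad(j\in\mathbb N,\ u\in C^\infty_{M+1}(X:\tau)).$$
Choose $1\ge t_0>t_1>\cdots$ tending to $0$, with $C_jt_j^2\le2^{-j}$. For $\varphi\in\mathcal P^*$ define
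$$q(\varphi)=C_0\,\nu_0(S_{t_0}\varphi)+\sum_{j\ge0}C_j\,\nu_j\big((S_{t_{j+1}}-S_{t_j})\varphi\big).$$

Fix $n\in\mathbb N$. By Lemma 5.2 (a), each term is at most a multiple of $\nu_n(\varphi)$. The estimate (8.1) holds for all $\varphi\in\mathcal M$, and it shows that for $j\ge n+2$ the $j$-th term is at most $2C\,2^{-j}\nu_n(\varphi)$. Hence $q$ is bounded by a multiple of $\nu_n$, for every $n$. It follows that $q$ is a continuous seminorm on each $\mathcal P^*_{\mathbf n}$, and therefore on $\mathcal P^*$.

If $\varphi\in\mathrm{PW}^*_M$, then Section 8 shows that $\mathcal F^{-1}\varphi=\lim f_{t_j}$ in some norm $\|\cdot\|_{-k}$. Consequently
$$p_{\mathcal B}(\mathcal F^{-1}\varphi)\le p_{\mathcal B}(f_{t_0})+\sum_{j\ge0}p_{\mathcal B}(f_{t_{j+1}}-f_{t_j})\le q(\varphi).\qquad\square$$
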